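# Design-order waveforms from particles orbiting Kerr black holes: A moving source model for the time-domain perturbation equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-domain Teukolsky codes represent an orbiting point mass by discrete versions of $\delta$, $\delta'$ and $\delta''$. Few-point models work well while the particle is fixed on the grid, but they generate noise when it moves. We construct a source with which every stable scheme of order $p$ and grid spacing $h$ gives waveforms with error $O(h^p)$, on any smooth timelike orbit that avoids the axis. The source covers $O(\log(1/h))$ points per direction. A fixed number of points suffices if the scheme is dissipative, and $p+4$ points suffice for standard stationary schemes if the extracted waveform is filtered in time. The best earlier theorem known to us needs of order $h^{-1/2}$ points and treats an undifferentiated delta in uniform one-dimensional motion. For a model problem we prove that the logarithm is necessary without dissipation. We also prove that, for Lax–Wendroff evolution without a filter, a second-order $\delta''$ needs at least sixteen points.

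## I. INTRODUCTION

### A. Background

A small body orbiting a Kerr black hole radiates according to the Teukolsky equation [1], whose source contains a delta function and two of its derivatives. Sundararajan, Khanna and Hughes (SKH) [2] represented these distributions on four or six grid points, using the moment conditions of Tornberg and Engquist [3]. They observed second-order convergence for circular equatorial orbits, on which the particle is at rest in the $(r^*,\theta)$ grid.

On other orbits the particle crosses grid cells and produces high-frequency noise. Reference [4] controlled the noise with wider stencils and a tuned smoothing of the source, and argued for convergence from moment conditions. Harms *et al.* [5] found that narrow discrete deltas fail during a plunge.

Another approach moves the coordinates with the particle and imposes jump conditions there. It has recently been applied to the Teukolsky equation in Schwarzschild spacetime [6, 7], with reported flux errors below $10^{-10}$ [7]. A related solver treats scalar fields in Kerr [8]. These implementations do not cover gravitational perturbations from generic Kerr orbits.

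On a fixed grid, Petersson *et al.* [9] proved design-order convergence for stationary sources. The closest work to ours is that of Ljungberg Rydin and Almquist [10]. They showed that a moving source resonates with grid modes that travel at its own speed, an effect known in plasma simulation as numerical Cherenkov radiation [11]. They removed those modes from the source spectrum and proved design-order convergence with about $h^{-1/2}$ points. Their proof concerns semidiscrete, constant-coefficient advection in one dimension, with an undifferentiated delta at constant velocity, observed after the source is switched off.

### B. Our approach

We write the source as a superposition of plane waves carried along with the particle. Because the orbit is timelike, a short wave of this kind drives only a field bound to the particle. The same is true on the grid up to the first resonant wavenumber. We construct this bound field inside a thin tube around the orbit. The treatment of the axis, the horizon and the outer boundary then matters only through the code's behavior for smooth sources.

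Several ingredients are borrowed:

- Suppressing the resonant spectrum is the idea of Ref. [10].
- The bound field is a WKB parametrix, used much as a puncture is used in self-force calculations [12]. Here it appears only in the proof.
- Our kernel combines the minimal-support splines of Ref. [13] with the Kaiser window, which Hicks [14] used for stationary sources.
- Recovering accuracy by filtering the output goes back to Ref. [15].

### C. This paper

Let the source contain derivatives of $\delta$ up to order $k$, so that $k=2$ for the Teukolsky equation. Theorem 1 gives waveform error $O(h^p)$ in the three settings below. It allows any order $p$, any dimension, variable coefficients, accelerated motion and discrete time. Theorem 2 gives the lower bounds.

| Setting | Points per direction | Lower bound for advection |
|---|---|---|
| Any stable scheme | $O(\log(1/h))$ | $c\log(1/h)$ without dissipation |
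| Dissipative scheme | independent of $h$ | $D(p+k)$ for dissipation of order $D$ |
| Stationary scheme without spurious static modes, filtered output | $p+k+2$ under the usual energy estimate | |

All results are analytic, and we report no simulations.

### D. Organization of this paper

Section II describes the equation, the schemes and the source. Section III constructs the discrete delta and proves convergence. Section IV proves the lower bounds and applies them to earlier models. Section V summarizes the results and their limits.

## II. THE TEUKOLSKY EQUATION IN THE TIME DOMAIN

### A. The homogeneous equation and its discretization

One azimuthal mode obeys a wave equation $Lu=f$ in the variables $z=(t,x)$, with $x=(r^*,\theta)$. Its coefficients are smooth off the axis. We allow $x\in\mathbb R^d$, and other smooth coordinates, such as hyperboloidal ones, serve equally well. We scale $x$ so that every spatial grid spacing is $h$. The time step is $\lambda h$, with $\lambda$ fixed.

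We say that an $h$-dependent operator has *order* $s\in\mathbb Z$ if it is a finite sum of terms

$$u\mapsto h^j\int c(z,w;h)\,(\partial^\alpha u)(z+hw)\,dm(w),\qquad j\ge0,\quad |\alpha|-j\le s. \tag{2.1}$$

Here $m$ is a fixed finite measure of compact support, and $c$ and each of its $z$-derivatives are bounded uniformly in $w$ and $h$. Differential operators have their usual order. So do their difference approximations, by Taylor's theorem with integral remainder. Orders add under composition.

For a system we give the components integer weights $\ell_i$. A matrix has order $s$ if its $(i,j)$ entry has order $s+\ell_i-\ell_j$. For a number $a>0$ we write $a^{\ell}=\mathrm{diag}(a^{\ell_i})$. The scalar Teukolsky operator has $s=2$ and $\ell=0$. Its reduction to $(\Phi,\Pi)$, where $\Pi$ is a first derivative of the field $\Phi$, has $s=1$ and $\ell=(0,1)$.

We write the scheme as

$$L_hu_h=R_hf, \tag{2.2}$$

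where $R_h$ is a finite combination of nearby point values of $f$. It accounts for the intermediate stages of a Runge–Kutta or Lax–Wendroff step. Accuracy of order $p$ means that, near the orbit,

$$R_h-1=h\times(\text{order }1),\qquad L_h-R_hL=h^p\times(\text{order }s+p). \tag{2.3}$$

These are the usual truncation-error identities. Semidiscrete schemes are included.

We call the scheme *fully discrete* if, near the orbit, the coefficients of $R_h$ are smooth in $(z,h)$ up to a power of $h$, and

$$h^sh^{\ell}L_hh^{-\ell}u(z)=\sum_wC_w(z;h)\,u(z+hw). \tag{2.4}$$

The sum runs over finitely many grid shifts, and $C_w$ is smooth up to $h=0$. Put $\varsigma(z,\tau,\kappa)=\sum_wC_w(z;0)e^{i(\tau,\kappa)\cdot w}$. The scheme is *dissipative with exponent* $\mu$ if, near the orbit,

$$\|\varsigma(z,\tau,\kappa)^{-1}\|\le C|\kappa|^{-\mu}\qquad(\tau\in\mathbb R,\ \ 0<|\kappa|_\infty\le\pi). \tag{2.5}$$

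Suppose a one-step scheme has amplification eigenvalues of modulus at most $1-c|\kappa|^D$, which is dissipation of order $D$ in the usual sense [16]. Cramer's rule then gives (2.5), with $\mu$ equal to $D$ times the number of components.

### B. The source term

Time derivatives of a moving delta can be exchanged for spatial ones. Smooth coefficients can be moved onto the worldline by the identities used in Ref. [2]. The source therefore has the form

$$f=\sum_{|\alpha|\le k}q_\alpha(t)\,\partial_x^\alpha\delta\big(x-X(t)\big). \tag{2.6}$$

We assume that the orbit is smooth and timelike and that it stays away from the axis and the grid boundaries. It need not be geodesic. The source is switched on smoothly. By causality we may also switch it off after the last time of interest, so we take $q_\alpha\in C_c^\infty(0,T)$.

For $\xi\ne0$, consider the spacetime covector with $(t,x)$ components $(-\dot X\cdot\xi,\xi)$ and zero azimuthal component. It annihilates the four-velocity, so it is spacelike. The determinant of the principal symbol of $L$ is a nonzero multiple of its squared norm. Hence

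$$\text{the principal symbol of }L\text{ is invertible at }(-\dot X\cdot\xi,\ \xi)\text{ for all }\xi\neq0. \tag{2.7}$$

This also holds in the ergoregion. By continuity it holds on the closure of a tube

$$\mathcal T=\{0<t<T,\ |x-X(t)|<\rho\}$$

of small fixed radius $\rho$. Apart from well-posedness, (2.7) is the only property of the Teukolsky equation that we use.

### C. The waveform

Let $\mathcal O(F)$ be a linear observable of the retarded solution of $Lu=F$, measured outside $\mathcal T$. Examples are a field value and a multipole at the extraction radius. Let $\mathcal O_h(G)$ be the corresponding observable of the solution of $L_hu_h=G$ with zero initial data. Uniqueness of solutions gives

$$\mathcal O(LU)=\mathcal O_h(L_hU)=0\qquad\text{for }U\in C_c^\infty(\mathcal T). \tag{2.8}$$

Write $\|\cdot\|_j$ for the $C^j$ norm. For sources supported in $\mathcal T$, well-posedness gives $|\mathcal O(F)|\le C\|F\|_{N_0}$ for some $N_0$. We assume that the code is stable, with some exponent $\beta\geq0$, and that it converges for smooth sources:

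$$|\mathcal O_h(G)|+|\mathcal O_h(R_hG)|\le Ch^{-\beta}\|G\|_0, \tag{S}$$

$$|\mathcal O_h(R_hF)-\mathcal O(F)|\le Ch^p\|F\|_{N_0}. \tag{C}$$

Both bounds are taken to be uniform over bounded observation times. Throughout, $h$ is small. Constants may depend on $T$, on bounds for the derivatives of $X$ and $q_\alpha$, and on a compact subset of $\mathcal T$ containing the supports. They do not depend on $h$, on $\xi$, or on the position of the orbit relative to the grid.

Conditions (S) and (C) say that the code works before the particle is added. They follow in the standard way from consistency and a discrete energy estimate [16]. The energy of $(\Phi,\Pi)$ contains one difference of $\Phi$ and bounds the multipoles of $\Phi$ at a fixed radius, so such an estimate gives $\beta=1$.

We shall need one consequence. For any $J$,

$$G=R_h\sum_{j<J}(1-R_h)^jG+(1-R_h)^JG .$$

For smooth $G$ the last term is $O(h^J)$ by (2.3). Take $J\ge\beta$, and apply (C) to the first term and (S) to the second. After increasing $N_0$ we obtain

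$$|\mathcal O(G)|+|\mathcal O_h(G)|\le C\|G\|_{N_0}. \tag{2.9}$$

## III. THE DISCRETE DELTA FUNCTION AND ITS DERIVATIVES

### A. The kernel

Let $B_n$ be the centered B-spline supported on $[-n/2,n/2]$, with

$$\hat B_n(\kappa)=\left[\frac{\sin(\kappa/2)}{\kappa/2}\right]^n,\qquad n\ge p+k+2 .$$

For $A>0$ and $0<\kappa_0\le\pi$, the normalized Kaiser window on $[-A,A]$ and its Fourier transform are

$$K_A(y)=\frac{\kappa_0I_0\big(\kappa_0\sqrt{A^2-y^2}\big)}{2\sinh A\kappa_0},\qquad \hat K_A(\kappa)=\frac{\kappa_0}{\sinh A\kappa_0}\,\frac{\sinh\big(A\sqrt{\kappa_0^2-\kappa^2}\big)}{\sqrt{\kappa_0^2-\kappa^2}} .$$

Set $K_0=\delta$. Let $P$ be the Taylor polynomial of degree $p$ of $1/(\hat K_A\hat B_n)$ at zero, and define

$$\varphi=P(-i\partial_y)\,(K_A*B_n). \tag{3.1}$$

The support of $\varphi$ has length $W=n+2A$. The discrete source is

$$f_h=\sum_{|\alpha|\le k}q_\alpha(t)\prod_{i=1}^dh^{-1-\alpha_i}\,\varphi^{(\alpha_i)}\!\left(\frac{x_i-X_i(t)}h\right). \tag{3.2}$$

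It covers at most $\lceil W\rceil$ points per direction. For $k=2$ and $A=0$, the narrowest second- and fourth-order kernels are

$$\varphi=B_6-\tfrac14B_6'',\qquad\qquad \varphi=B_8-\tfrac13B_8''+\tfrac7{120}B_8^{(4)} .$$

For $\kappa\in\mathbb R^d$ write $\hat\varphi(\kappa)=\prod_i\hat\varphi(\kappa_i)$. Since $K_A*B_n$ is a probability density on $[-W/2,W/2]$, the $j$th derivative of its transform is at most $W^j$ in modulus. The coefficients of $P$ are therefore bounded by powers of $W$. Taylor's theorem gives

$$|\hat\varphi(\kappa)-1|\le CW^c|\kappa|^{p+1}\qquad(|\kappa|_\infty\le\pi). \tag{3.3}$$

We have $|\hat K_A|\le1$ everywhere, and $|\hat K_A|\le A\kappa_0/\sinh A\kappa_0$ for $|\kappa|\ge\kappa_0$. Also, $(1+|\kappa|)^{p+k-n}$ is integrable on the line. Hence $\varphi\in C^k$, and

$$\int_{|\kappa|_\infty>\kappa_0}(1+|\kappa|)^k|\hat\varphi(\kappa)|\,d\kappa\le CW^ce^{-A\kappa_0}. \tag{3.4}$$

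The constants in (3.3) and (3.4) do not depend on $A$.

### B. Plane waves that move with the particle

Put $\Lambda=(1+|\xi|^2)^{1/2}$ and $\psi=\xi\cdot(x-Y(t))$, where $Y$ is a smooth curve. We take $Y=X$ unless stated otherwise.

**Lemma 1.** *Let $\mathcal P$ have order $s$ and let $h|\xi|$ be bounded. Then*

$$\Lambda^{-s}\Lambda^{-\ell}e^{-i\psi}\,\mathcal P\big(e^{i\psi}\Lambda^{\ell}b\big)=\sigma_{\mathcal P}\,b+\Lambda^{-1}Eb. \tag{3.5}$$

*Here $\sigma_{\mathcal P}(z)$ is the rescaled symbol of $\mathcal P$ at the covector $\nabla\psi(z)$, and its derivatives are uniformly bounded. The operator $E$ satisfies $\|Eb\|_j\le C_j\|b\|_{j+j_0}$ for a fixed $j_0$, and it enlarges supports by $O(h)$. For $\mathcal P=L$, no bound on $h|\xi|$ is needed.*

*Proof.* Consider one term (2.1). We have $\partial^\alpha(e^{i\psi}b)=e^{i\psi}[(i\nabla\psi)^\alpha b+O(\Lambda^{|\alpha|-1})]$ and

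$$\psi(z+hw)-\psi(z)=hw\cdot\nabla\psi(z)+O(h^2|\xi|).$$

The last remainder is $O(h)$, as is the effect of replacing $z+hw$ by $z$ in $b$ and in $\nabla\psi/\Lambda$. Moreover $h\le C/\Lambda$ and $h^j\Lambda^{|\alpha|}\le C\Lambda^s$. All these estimates persist under differentiation in $z$. The term therefore contributes

$$\Lambda^{-s}h^j(i\nabla\psi)^\alpha\int c\,e^{ihw\cdot\nabla\psi}\,dm(w)$$

to $\sigma_{\mathcal P}$, and the rest has the form $\Lambda^{-1}Eb$. For a system, apply this to each entry. ∎

We call $\kappa_0\in(0,\pi]$ *admissible* for $Y$ if there is a $\Lambda_0$ such that $\sigma_{L_h}^{-1}$ is uniformly bounded on $\mathcal T$ whenever $\Lambda\ge\Lambda_0$ and $|h\xi|_\infty\le\kappa_0$. This means that no grid mode below wavenumber $\kappa_0/h$ keeps pace with $Y$.

Every timelike orbit has an admissible $\kappa_0$. Indeed, (2.7) bounds $\sigma_L^{-1}$ for large $\Lambda$. Equation (2.3) gives $L_h-L=h\times(\text{order }s+1)$, so $\sigma_{L_h}=\sigma_L+O(h\Lambda)$, and any sufficiently small $\kappa_0$ will do. Conversely, letting $h\to0$ shows that admissibility bounds $\sigma_L^{-1}$ for $\Lambda\ge\Lambda_0$.

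We say the scheme has *no spurious static modes* if $\pi$ is admissible for $Y=0$.

As an example, evolve $(\Phi,\partial_t\Phi)$ in Boyer–Lindquist time with the standard narrow centered second differences and classical fourth-order Runge–Kutta. The frozen amplification eigenvalues have squared modulus $1-y^6/72+y^8/576$, with $y$ comparable to $|\kappa|$. Below the Courant limit $y<2\sqrt2$, this scheme is dissipative. It also has no spurious static modes: small $\kappa$ is covered because $(0,\xi)$ is spacelike, and the remaining $\kappa$ by (2.5).

**Lemma 2.** *Let $\kappa_0$ be admissible for $Y$, let $|h\xi|_\infty\le\kappa_0$, and let $b\in C_c^\infty(\mathcal T)$. For every $N$ there is an $N'$ such that*

$$|\mathcal O(e^{i\psi}b)|+|\mathcal O_h(e^{i\psi}b)|\le C\Lambda^{-N}\|b\|_{N'}, \tag{3.6}$$

$$|\mathcal O_h(R_he^{i\psi}b)-\mathcal O(e^{i\psi}b)|\le Ch^p\Lambda^{-N}\|b\|_{N'}. \tag{3.7}$$

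*The bound on $\mathcal O$ in (3.6) holds for all $\xi$.*

*Proof.* For $\Lambda\le\Lambda_0$, use (2.9) and (C). Otherwise let $\mathcal P$ be $L$ or $L_h$, take $\sigma$ and $E$ from Lemma 1, and put $Z=-\Lambda^{-1}E\sigma^{-1}$. Define

$$U=\Lambda^{-s}e^{i\psi}\Lambda^{\ell}\sigma^{-1}\sum_{j<J}Z^j\Lambda^{-\ell}b,\qquad F=e^{i\psi}\Lambda^{\ell}Z^J\Lambda^{-\ell}b .$$

Since $(\sigma+\Lambda^{-1}E)\sigma^{-1}=1-Z$, the sum telescopes and

$$e^{i\psi}b=\mathcal PU+F. \tag{3.8}$$

Both $U$ and $F$ are compactly supported in $\mathcal T$. Also $\|F\|_{N_0}\le C\Lambda^{c-J}\|b\|_{N'}$, with $c$ independent of $J$. For large $J$, Eqs. (2.8) and (2.9) give (3.6).

For (3.7), apply $R_h$ to (3.8) with $\mathcal P=L$:

$$R_he^{i\psi}b=L_hU-(L_h-R_hL)U+R_hF .$$

The first term is annihilated by $\mathcal O_h$. By (2.3) and Lemma 1, the second has the form $h^pe^{i\psi}b'$. Here $\|b'\|_j\le C\Lambda^{c}\|b\|_{j'}$ for some $j'$, with $c$ independent of $j$. By (3.6) this term contributes $O(h^p\Lambda^{-N})$.

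Finally, $\mathcal O(e^{i\psi}b)=\mathcal O(F)$, and (C) bounds $\mathcal O_h(R_hF)-\mathcal O(F)$ by $Ch^p\|F\|_{N_0}$. ∎

### C. Convergence with the discrete delta function

**Theorem 1.** *Assume (2.3), (2.7), (S) and (C). Put $p_*=p+k+d+\beta$ and let $n\ge p+k+2$.*

*(i) Let $\kappa_0$ be admissible for $X$, and take $A=\gamma\kappa_0^{-1}\ln(1/h)$ with $\gamma>p_*$. Then*

$$|\mathcal O_h(R_hf_h)-\mathcal O(f)|\le Ch^p. \tag{3.9}$$

*(ii) Let the scheme be fully discrete and dissipative with exponent $\mu$. Then (3.9) holds with $A=0$ and any fixed $n>2\mu p_*-d$. If the coefficients are constant, $n>\mu p_*-d$ suffices.*

*(iii) Let the scheme be fully discrete and invariant under time translation, with no spurious static modes. Take $A=0$ and $n>p+k+\beta$, and choose $\varepsilon>0$ with $(1-\varepsilon)(n+d)>p_*$. Let $\eta\in C_c^\infty(\mathbb R)$ have integral one and vanishing moments of degrees $1,\dots,M-1$, where $M\varepsilon\ge p$. Record the numerical waveform at a fixed location away from the tube, and convolve it over the time levels with $\eta_H(t)=H^{-1}\eta(t/H)$, where $H=h^\varepsilon$. The result differs from the exact, unfiltered waveform by $O(h^p)$.*

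For the Teukolsky source with $\beta<2$, part (iii) allows $n=p+4$. This is six points at second order and eight at fourth order.

*Proof.* In all three parts fix an admissible $\kappa_0$. Choose $\chi\in C_c^\infty(\mathcal T)$ equal to one near the support of $f$. Put

$$q(t,\xi)=\sum_\alpha q_\alpha(t)(i\xi)^\alpha,\qquad f_\xi=(2\pi)^{-d}\chi\,q\,e^{i\psi}.$$

Since $Wh\to0$, we have $\chi f_h=f_h$, and so

$$f=\int f_\xi\,d\xi,\qquad f_h=\int\hat\varphi(h\xi)f_\xi\,d\xi .$$

By (3.8), the exact field of $f_\xi$ outside $\mathcal T$ decays faster than any power of $\Lambda$, as do its derivatives. The field of $f$ is therefore smooth there, and $\mathcal O(f)=\int\mathcal O(f_\xi)\,d\xi$.

Split $f_h=f^{\rm low}+f^{\rm high}$ at $|h\xi|_\infty=\kappa_0$.

*Step 1: low wavenumbers.* We have

$$\begin{aligned}\mathcal O_h(R_hf^{\rm low})-\mathcal O(f)={}&\int_{\rm low}\hat\varphi(h\xi)\,[\mathcal O_h(R_hf_\xi)-\mathcal O(f_\xi)]\,d\xi\\&+\int_{\rm low}[\hat\varphi(h\xi)-1]\,\mathcal O(f_\xi)\,d\xi-\int_{\rm high}\mathcal O(f_\xi)\,d\xi .\end{aligned}$$

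Because $W^ch$ is bounded, (3.3) gives $|\hat\varphi(h\xi)-1|\le Ch^p\Lambda^{p+1}$ in the low region. Also $\|\chi q\|_j\le C_j\Lambda^k$. By Lemma 2, the first two integrals are $O(h^p)$. The third is $O(h^\infty)$, meaning $O(h^N)$ for every $N$. It remains to bound the contribution of $f^{\rm high}$.

*Step 2: part (i).* By (S) and (3.4),

$$|\mathcal O_h(R_hf^{\rm high})|\le Ch^{-\beta-k-d}W^ce^{-A\kappa_0}=CW^ch^{p+\gamma-p_*}=O(h^p).$$

*Step 3: aliases.* From now on $A=0$. Fix $0<\zeta<1$ with $\zeta(n+d)\ge p_*$. Split $f^{\rm high}=f^{\rm near}+f^{\rm far}$, where the near part consists of

$$h\xi=\kappa+2\pi\nu,\qquad \nu\in\mathbb Z^d\setminus\{0\},\quad|\kappa|_\infty\le h^\zeta .$$

The function $\hat B_n$ has a zero of order $n$ at each nonzero multiple of $2\pi$. On the near region, therefore,

$$(1+|h\xi|)^k|\hat\varphi(h\xi)|\le C|\kappa|^n\prod_i(1+|\nu_i|)^{p+k-n}.$$

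The sum over $\nu$ converges, and (S) gives

$$|\mathcal O_h(R_hf^{\rm near})|\le Ch^{\zeta(n+d)-k-d-\beta}\le Ch^p. \tag{3.10}$$

Each shift in $R_hf^{\rm far}$ gives an integral over $\xi$ of a product of four factors. They are $\hat\varphi(h\xi)$, a smooth cutoff times a power of $h$, the wave $e^{i\xi\cdot x}$, and a function of $t$ bounded by $C\Lambda^k$. On the grid we may reduce $h\xi$ modulo $2\pi$. We may also Fourier transform the function of $t$ over its $O(1/h)$ time levels. On the grid, $R_hf^{\rm far}$ is then a superposition, with total weight $O(h^{-c})$, of waves

$$G=b(z)\,e^{i(\tau t+\kappa\cdot x)/h},\qquad|\tau|\le\pi/\lambda,\quad h^\zeta\le|\kappa|_\infty\le\pi, \tag{3.11}$$

with $b$ in a bounded subset of $C_c^\infty(\mathcal T)$. It suffices to show that each such wave contributes $O(h^\infty)$, uniformly.

*Step 4: part (ii).* The condition on $n$ lets us choose $\zeta<1/(2\mu)$. Conjugating (2.4) by the exponential in (3.11) gives an operator $\varsigma+hE$, with $\|Eb\|_j\le C_j\|b\|_{j+1}$.

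Put $\varrho=h^{\zeta\mu}$. By (2.5), $\partial^\alpha_z\varsigma^{-1}=O(\varrho^{-1-|\alpha|})$. In the norms $|b|_j=\max_{|\alpha|\le j}\varrho^{|\alpha|}\|\partial^\alpha b\|_0$, we have

$$|\varsigma^{-1}b|_j\le C\varrho^{-1}|b|_j,\qquad|Eb|_j\le C\varrho^{-1}|b|_{j+1}.$$

Each application of $Z=-hE\varsigma^{-1}$ thus gains a factor $h\varrho^{-2}=h^{1-2\zeta\mu}$. The telescoping sum of Lemma 2 gives

$$G=L_hU+O\big(h^{J(1-2\zeta\mu)-c}\big),\qquad U\in C_c^\infty(\mathcal T),$$

with $c$ independent of $J$. By (2.8) and (S), $\mathcal O_h(G)=O(h^\infty)$.

With constant coefficients, $\varsigma$ does not depend on $z$ and ordinary norms suffice. Each step then gains $h\varrho^{-1}$, so $\zeta<1/\mu$ is enough.

*Step 5: part (iii).* Now choose $\zeta<\zeta'<1-\varepsilon$. The discrete filter has bounded $\ell^1$ norm, so Step 1 and (3.10) survive filtering. The exact waveform is smooth, so the filter changes it by $O(H^M)+O(h^\infty)=O(h^p)$. The waves (3.11) fall into two classes.

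Suppose $|\tau|\le h^{\zeta'}$. The phase can be written as $\xi\cdot(x-vt)$, with $\xi=\kappa/h$ and $v=-\tau\kappa/|\kappa|^2$. Here $|v|\le h^{\zeta'-\zeta}\to0$. The symbol in Lemma 1 is uniformly Lipschitz in $v$, so $\pi$ is admissible for $Y=vt$, uniformly. Since $\Lambda\ge h^{\zeta-1}$, Eq. (3.6) gives $\mathcal O_h(G)=O(h^\infty)$ at every observation time.

Suppose $|\tau|>h^{\zeta'}$. By time-translation invariance, filtering the output is the same as replacing $G$ by

$$e^{i(\tau t+\kappa\cdot x)/h}\,\lambda h\sum_j\eta_H(t_j)\,b(t-t_j,x)\,e^{-i\lambda\tau j},\qquad t_j=j\lambda h .$$

This function is still supported in $\mathcal T$. Summing by parts $N$ times bounds it by

$$C\left(\frac{h}{H|\tau|}\right)^N\le Ch^{N(1-\varepsilon-\zeta')} .$$

Its contribution is $O(h^\infty)$ by (S). ∎

## IV. EVALUATION OF THE DISCRETE DELTA FUNCTION

### A. Lower bounds on the stencil

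To see how many points are needed without a filter, consider

$$u_t+u_x=q(t)\,\delta^{(k)}\big(x-X(t)\big),\qquad X=x_0+Y(t), \tag{4.1}$$

where $0\le q\in C_c^\infty(0,T)$ and $q(T/2)>0$. Replace $\delta^{(k)}(y)$ by $h^{-k-1}g(y/h)$, where $g$ is any bounded kernel supported in $[-W/2,W/2]$. We measure the error at time $T$, or at the first time level after it. The exact solution is then smooth.

We treat two classes of schemes.

- A *nondissipative* scheme is semidiscrete. It replaces $\partial_x$ by a consistent centered difference with symbol $i\omega(\kappa)/h$.
- A *damped* scheme is explicit, $u^{j+1}=Qu^j+\lambda h(R_hf)^j$, with constant coefficients. Its symbol obeys $Q(0)=1$ and $1-C|\kappa|^D\le|Q(\kappa)|\le1$ for an integer $D\geq2$.

In the damped case we write $R_hf=\sum_wc_wf(z+hw)$, with $w=(w_t,w_x)$, and require $\sum_wc_we^{2\pi i\nu w_x}=1$ for all integers $\nu$. This holds for consistent schemes that read the source only at spatial grid points. It also holds for two-step Lax–Wendroff, where the half-grid values enter through a difference.

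**Theorem 2.** *(a) Consider a nondissipative scheme. Fix $0<v_0<1$ and put $\kappa_1=\sup\{\kappa>0:|\omega(\kappa)|>v_0\kappa\}$. Let $g$ and $W$ depend on $h$, with $|\int y^kg\,dy|\ge c>0$ and $\|g\|_{L^1}\le h^{-C}$. Suppose the maximum error is $O(h^p)$, uniformly in $x_0$ and over $Y=vt$ with $|v|\le v_0$. Then*

$$W\ge\left[\frac{2(p+k)}{\kappa_1}-o(1)\right]\ln\frac1h. \tag{4.2}$$

*(b) Consider a damped scheme and a fixed kernel $g\ne0$ with integer $W$. There is a fixed smooth subluminal curve $Y$, with one turning point, for which the grid $\ell^2$ error has root mean square over $x_0\in[0,h)$ at least*

$$c\,h^{(2W+1)/(2D)-k}. \tag{4.3}$$

*The largest pointwise error over these offsets obeys the same lower bound. Convergence of order $p$, uniformly in $x_0$, therefore requires $W\ge D(p+k)$.*

*Proof.* Put $y=x-x_0$. The numerical solutions for all offsets $x_0$ assemble into one function of $y\in\mathbb R$, which solves the same difference equation on the whole line. Let $\mathcal E(y)$ be its final error. Then $\|\mathcal E\|_{L^2}$ is the root mean square in (b).

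We evaluate $\hat{\mathcal E}$ at $\xi=\kappa/h$, with $|\kappa|$ bounded below. There the transform of the exact solution is $O(h^\infty)$.

(a) We may assume $1\le W\le1/h$. For $|\kappa|\ge\kappa_1$, the velocity $v=\omega(\kappa)/\kappa$ is allowed. At this velocity the phase in Duhamel's formula is constant:

$$|\hat{\mathcal E}(\kappa/h)|=h^{-k}|\hat g(\kappa)|\left|\int q\,e^{i[\omega(\kappa)-v\kappa]t/h}dt\right|+O(h^\infty)=h^{-k}|\hat g(\kappa)|\int q\,dt+O(h^\infty).$$

Shifting the Fourier contour by one unit bounds the discrete Green's function at a distance of $l$ cells by $e^{Ct/h-|l|}$. Outside a fixed interval, the $L^1$ norm of $\mathcal E$ is therefore $O(h^\infty)$. Hence $|\hat{\mathcal E}|\le Ch^p$, and

$$g_*:=\sup_{|\kappa|\ge\kappa_1}|\hat g(\kappa)|\le Ch^{p+k}.$$

Cut the complex plane along the real rays $|\kappa|\ge\kappa_1$. On the cut plane, the function

$$\hat g(\kappa)\exp\Big(-\tfrac W2\sqrt{\kappa_1^2-\kappa^2}\Big)$$

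is analytic. It is bounded because $\mathrm{Re}\sqrt{\kappa_1^2-\kappa^2}\ge|\mathrm{Im}\,\kappa|$. Its modulus is at most $g_*$ on the cuts, and hence everywhere by the Phragmén–Lindelöf principle. Cauchy's estimate on the circle $|\kappa|=1/W$ gives

$$c\le|\hat g^{(k)}(0)|\le CW^ke^{\kappa_1W/2}g_*\le CW^ke^{\kappa_1W/2}h^{p+k}.$$

This implies (4.2).

(b) We first show that, for some integer $\nu\ne0$, the order of vanishing of $\hat g$ at $2\pi\nu$ is at most $W$. This fact is familiar from spline theory [13].

Suppose it is false, and translate the support of $g$ to $[0,W]$. For almost every $y\in(0,1)$ and every polynomial $r$ of degree at most $W$, Poisson summation gives

$$\sum_{l=0}^{W-1}r(y+l)\,g(y+l)=\int rg .$$

The left side vanishes for $r(u)=\prod_{l=0}^{W-1}(u-y-l)$. As $y$ varies, these polynomials span all polynomials of degree at most $W$, so the right side always vanishes. Choosing $r$ to vanish at all but one of the points $y+l$ then gives $g=0$ almost everywhere, a contradiction.

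Fix such a $\nu$, and take $Y=a_0(t-T/2)^2/2$ with $a_0>0$ small. Consider

$$\kappa=2\pi\nu+\kappa',\qquad h^{1/D}\le\kappa'\le2h^{1/D}.$$

In this window $|\hat g(\kappa)|\ge ch^{W/D}$. Also $Q(\kappa)=e^{-\lambda(i\omega+\Gamma)}$, with $\omega=O(\kappa')$ and $0\le\Gamma\le Ch$. Up to $O(h^\infty)$, the discrete Duhamel formula gives

$$|\hat{\mathcal E}(\kappa/h)|=h^{-k}|\hat g(\kappa)|\,\Big|\lambda h\sum_jb(t_j)e^{iS(t_j)/h}\Big|,\qquad S=\omega t-\kappa Y(t). \tag{4.4}$$

If $T_h$ is the final time level, the amplitude is

$$b(t)=e^{-\Gamma(T_h-t-\lambda h)/h}\sum_wc_w\,e^{i\kappa w_x}\,q(t+hw_t)\,e^{-i\kappa[Y(t+hw_t)-Y(t)]/h}.$$

Its derivatives are uniformly bounded. By the condition on $c_w$, its modulus is bounded below near $t=T/2$.

Choose $a_0$ so small that $|\dot Y|<1$ and $\lambda|S'|<\pi$ on $[0,T]$ for small $h$. Poisson summation and integration by parts then replace the sum in (4.4) by $\int be^{iS/h}dt$, with error $O(h^\infty)$.

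The phase has a single stationary point, at $t=T/2+\omega/(\kappa a_0)\to T/2$, and $S''=-\kappa a_0$. By stationary phase, the integral has modulus at least $ch^{1/2}$, uniformly in the window. The window has length $h^{1/D-1}$ in $\xi$, so Plancherel's theorem gives

$$\|\mathcal E\|_{L^2}^2\ge c\,h^{-2k}\,h^{2W/D}\,h\,h^{1/D-1}=c\,h^{(2W+1)/D-2k}.$$

This is (4.3). The pointwise bound follows because $\mathcal E$ is supported in a fixed interval. Order $p$ requires $W\ge D(p+k)-\tfrac12$, and $W$ is an integer. ∎

### B. Comparison of different discrete delta functions

For the model (4.1) we have $d=1$, and $\ell^2$ stability gives $\beta=1/2$ for point values.

Without dissipation, Theorems 1(i) and 2(a) show that the optimal width grows exactly like $\log(1/h)$. This replaces the $h^{-1/2}$ of Ref. [10]. It also rules out every kernel of fixed width, including a Gaussian truncated at a fixed number of cells.

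The constants are close as well. For $\omega=\sin\kappa$ and $v_0=1/2$, every $\kappa_0<\kappa_1\simeq1.90$ is admissible. The best coefficient of $\ln(1/h)$ then lies between $2(p+k)/\kappa_1$ and $2(p+k+\tfrac32)/\kappa_1$.

With dissipation of order $D$, Theorems 1(ii) and 2(b) place the smallest fixed width in the range

$$D(p+k)\le W_{\min}\le D(p+k)+\tfrac32D. \tag{4.5}$$

The model bears directly on the SKH scheme. Drop the angular and lower-order terms and freeze the wave speed at one. Their variable $\Pi$ then obeys (4.1), up to a reflection, with $k=2$. Their time step becomes Lax–Wendroff, for which $D=4$ when $0<\lambda<1$. Theorem 2(b) gives the following bounds.

| Model of $\delta''$ | Error in $\Pi$ on an orbit with a turning point |
|---|---|
| Four-point linear [2] | at least $c\,h^{-7/8}$ |
| Six-point cubic [2] | at least $c\,h^{-3/8}$ |
| Any kernel with $W\le15$ | not $O(h^2)$ |

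Moment conditions alone therefore do not ensure convergence for a moving particle. This does not conflict with the circular-orbit tests of Ref. [2], in which the source is at rest on the grid.

The proof also identifies the mechanism. Near a turning point the particle crosses cells slowly, and the resulting noise has wavelengths too long for the dissipation to remove.

## V. SUMMARY AND FUTURE WORK

The source (3.2) transfers a code's order of convergence from smooth sources to a point particle on an eccentric, inclined or inspiralling Kerr orbit. It needs logarithmically many points in general and a fixed number with dissipation. Under the conditions of Theorem 1(iii) with $\beta<2$, it needs only $p+4$ points. For advection, the logarithmic growth is optimal, and the dissipative width is optimal to within $3D/2$ points.

The results have several limits:

- We assume stability and convergence for smooth sources, and we do not prove them for any particular production code.
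- The estimates hold on bounded time intervals, for orbits that avoid the axis and the grid boundaries. They concern the field away from the particle, so they do not give the local self-force.
- The constants are not evaluated. The width in Theorem 1(ii) is large, so parts (i) and (iii) are the natural candidates for implementation.
- The lower bounds concern the advection model and kernels that do not depend on the instantaneous velocity.

The next step is to test the six- and eight-point kernels against frequency-domain waveforms for generic orbits. It also remains open whether $2\mu$ in Theorem 1(ii) can be replaced by $\mu$ when the coefficients vary.
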